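# Generators and minimal models for the common generalization of the Frölicher–Nijenhuis and the symmetric Schouten brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The common generalization of the Frölicher–Nijenhuis and the symmetric Schouten brackets, found by Grabowski and Urbański for the tangent bundle, is constructed for every Lie algebroid, together with an embedding of the Frölicher–Nijenhuis bracket into a Schouten bracket. The two subalgebras generate all fibrewise polynomial forms if and only if the anchor vanishes nowhere. On a connected manifold of dimension at least two, there are exactly two minimal bigraded common generalizations in which the bracket of a vector-valued form $K$ and a function $f$ is a linear function of $\mathcal L_Kf$. One is degenerate, and the other is an explicit proper quotient of the known algebra. No locality or continuity is assumed, and the condition on $[K,f]$ cannot be dropped.

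*Keywords:* Lie algebroid, Frölicher–Nijenhuis bracket, Schouten bracket, cotangent lift, Cartan prolongation

*MSC 2020:* 17B70, 17B66, 53D17, 58A10

## 0. Introduction

This paper answers three questions about the Frölicher–Nijenhuis bracket and the symmetric Schouten bracket. For which Lie algebroids are they parts of one graded Lie bracket? What do they generate there? How small can such a common generalization be, and to what extent is it unique?

Both brackets extend the Lie bracket of vector fields on a manifold $M$, and the problem of joining them was posed by Dubois-Violette and Michor [4]. Using Michor's bracket of forms modulo exact forms [13], they mapped both into the Frölicher–Nijenhuis bracket on $T^*M$. They also showed that the image of the expected space $\Omega(M;STM)$ is not a subalgebra. Grabowski [5] lifted Michor's bracket to all forms. Grabowski and Urbański [7, Theorems 23, 24] embedded both brackets into this extended Poisson bracket on $T^*M$, and embedded the Frölicher–Nijenhuis bracket into the Schouten bracket on $T^*M$. For a general Lie algebroid they obtained a homomorphism into a Schouten bracket [7, Theorem 18], which need not be injective. See [6] for a survey and [3] for a recent use of cotangent lifts. I know of no earlier description of the generated subalgebra, and of no uniqueness theorem.

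In Section 1 the embeddings of [7] are extended to all Lie algebroids. The target is an algebra $\mathcal P$ of fibrewise polynomial forms. In Section 2 we prove that the two subalgebras generate $\mathcal P$ exactly when the anchor vanishes nowhere.

The remaining sections concern the tangent bundle of an $n$-dimensional manifold. In Section 3 we divide $\mathcal P$ by the forms of positive degree whose differential is a multiple of $\omega^2$, where $\omega$ is the symplectic form. The quotient $\mathfrak M$ still contains both brackets, but it ends in degree $n$, whereas $\mathcal P$ ends in degree $2n$. Section 4 contains a vanishing theorem for equivariant maps. It is used in Section 5 to prove the main result, Theorem 5: under the condition on $[K,f]$ stated in the abstract, every bigraded common generalization generated by the two subalgebras either is degenerate or maps onto $\mathfrak M$. Section 6 shows that without this condition there is a continuum of minimal solutions.

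## 1. The extended Poisson bracket of a Lie algebroid

Manifolds are smooth and second countable. Spans and generated subalgebras are understood algebraically, without closure.

Let $\tau\colon E\to M$ be a Lie algebroid of positive rank, with anchor $\alpha_\tau$ and dual bundle $\pi\colon E^*\to M$. As in [7], put $\Phi_1(\pi)=\Gamma(\bigwedge E^*\otimes E)$ and $\Phi_s(\tau)=\bigoplus_{l\ge0}\Gamma(S^lE)$. For $K=\mu\otimes X$ of degree $k$, let $i_K=\mu\wedge i_X$ and $\mathcal L_K=i_Kd+(-1)^kdi_K$. The Frölicher–Nijenhuis bracket of $K$ with $L=\nu\otimes Y$ of degree $l$ is
$$[K,L]=\mathcal L_K\nu\otimes Y-(-1)^{kl}\mathcal L_L\mu\otimes X+\mu\wedge\nu\otimes[X,Y],$$
and $\mathcal L_{[K,L]}=[\mathcal L_K,\mathcal L_L]$. The symmetric Schouten bracket is the Poisson bracket on $\Phi_s(\tau)$ which extends $[X,Y]$ and $[X,f]=\alpha_\tau(X)f$. We regard elements of $\Phi_s(\tau)$ as fibrewise polynomial functions on $E^*$.

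The *prolongation* of $E$ over $\pi$ is the Lie algebroid
$$A=\{(e,v)\in E\times TE^*:\ \alpha_\tau(e)=T\pi(v)\}$$
with base $E^*$ ([9], [11]). Let $(e_i)$ be a local frame of $E$, with $[e_i,e_j]=c_{ij}^ke_k$, dual frame $(e^i)$, and corresponding coordinates $\xi_i$ on the fibres of $E^*$. Then $(e^i,d\xi_i)$ is a frame of $A^*$, and the differential of $A$ extends that of $E$. The form $\omega=d(\xi_ie^i)$ is globally defined and nondegenerate. For $E=TM$ it is the canonical symplectic form on $A=TT^*M$.

For a 1-form $\sigma$, define $\sigma^\sharp$ by $i_{\sigma^\sharp}\omega=-\sigma$. Put $\mathsf R_F=0$ for functions, and
$$\mathsf R_{\sigma_1\wedge\dots\wedge\sigma_k}=\sum_j(-1)^{j+1}\sigma_1\wedge\dots\widehat{\sigma_j}\dots\wedge\sigma_k\otimes\sigma_j^\sharp,$$
$$\mathsf H_\mu=\mathsf R_{d\mu},\qquad \mathsf G_\mu=({\textstyle\bigwedge}\sharp)(d\mu),\qquad\langle\mu,\nu\rangle=i_{\mathsf R_\mu}\nu .$$
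The last pairing is tensorial, and
$$\langle e^i,e^j\rangle=0,\qquad\langle d\xi_i,e^j\rangle=-\langle e^j,d\xi_i\rangle=\delta_i^j,\qquad\langle d\xi_i,d\xi_j\rangle=c^k_{ij}\xi_k.\tag{1.1}$$
For $\mu$ of degree $k$, the formula of [5] reads
$$\{\mu,\nu\}=\mathcal L_{\mathsf H_\mu}\nu+d\mathcal L_{\mathsf R_\mu}\nu=\langle d\mu,d\nu\rangle+(-1)^kd\langle d\mu,\nu\rangle+d\langle\mu,d\nu\rangle.\tag{1.2}$$
In particular, $\{F,\nu\}=\mathcal L_{\mathsf H_F}\nu$ for a function $F$, and
$$d\{\mu,\nu\}=\{d\mu,\nu\}=(-1)^k\mathcal L_{\mathsf H_\mu}d\nu.\tag{1.3}$$

Give $\xi_i$ and $d\xi_i$ *weight* 1, and sections of $\bigwedge E^*$ weight 0. Let $\mathcal P^{k,l}$ be the space of fibrewise polynomial $k$-forms of weight $l$. Put $\mathcal P^k=\bigoplus_l\mathcal P^{k,l}$ and $\mathcal P=\bigoplus_k\mathcal P^k$. By (1.1),
$$\{\mathcal P^{k,l},\mathcal P^{k',l'}\}\subset\mathcal P^{k+k',\,l+l'-1}.$$
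Define $\mathcal J^*\colon\Phi_1(\pi)\to\mathcal P$ by $\mathcal J^*(K^i\otimes e_i)=\xi_iK^i$.

**Theorem 1.** *For every Lie algebroid the following statements hold.*

*(a) Formula (1.2) defines a graded Lie bracket on $\mathcal P$. On $\mathcal P^0=\Phi_s(\tau)$ it is the symmetric Schouten bracket.*

*(b) The map $\mathcal J^*$ is an injective homomorphism of the Frölicher–Nijenhuis bracket into (1.2).*

*(c) The maps $K\mapsto\mathsf H_{\mathcal J^*K}$ and $K\mapsto\mathsf G_{\mathcal J^*K}$ are injective homomorphisms into the Frölicher–Nijenhuis bracket and the Schouten bracket of $A$, respectively.*

*Proof.* Injectivity follows from $d\mathcal J^*K=d\xi_i\wedge K^i+\xi_idK^i$, because $\mathsf R$ and $\bigwedge\sharp$ are injective on forms of positive degree. The other assertions are identities between tensor fields. For tangent bundles they are proved in [5] and [7] (see Theorems 6, 7 and 23 of [7]). We reduce to that case.

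Let $\Psi\colon E'\to E$ be a morphism of Lie algebroids which is bijective on fibres. Let $\widehat\Psi\colon E'^*\to E^*$ be its fibrewise inverse transpose. The map $(e,v)\mapsto(\Psi e,T\widehat\Psi v)$ from $A'$ to $A$ is again bijective on fibres, so all tensor fields of $E$ and of $A$ can be pulled back. The pull-back commutes with contractions. It also commutes with $d$, as one sees on the generators $F$, $e^i$, $d\xi_i$. Hence it preserves Lie derivatives and, by $i_{[X,Y]}=[\mathcal L_X,i_Y]$, the Schouten and Frölicher–Nijenhuis brackets. It preserves $\xi_ie^i$, hence $\omega$, and therefore all operations occurring in the theorem.

Fix $x\in M$. The restriction of $E$ to the leaf through $x$ is transitive. Over a ball $O\ni x$ in this leaf it is therefore isomorphic to $TO\times\mathfrak k$ for a Lie algebra $\mathfrak k$ [12]. If $G$ is a Lie group with Lie algebra $\mathfrak k$, the Maurer–Cartan form gives a morphism $T(O\times G)\to E$ which is bijective on fibres. The required identities hold for $T(O\times G)$, so they hold at all points over $x$. ∎

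**Remark.** The anchor of $A$ sends $\mathsf G_{\mathcal J^*K}$, up to sign, to the dual complete lift of [7, Theorem 18]. This is where injectivity can be lost: if the bracket and the anchor of $E$ are zero, that lift vanishes identically.

## 2. The subalgebra generated by the two brackets

Every open covering of $M$ has a refinement consisting of $\dim M+1$ families of disjoint open sets. We may therefore use finitely many charts, possibly disconnected, and every tensor field is a *finite* sum of fields supported in a chart. Coordinates and frames are extended to $M$ from a neighbourhood of such a support by cut-off functions, usually without further mention.

**Theorem 2.** *The subalgebras $\Phi_s(\tau)$ and $\mathcal J^*\Phi_1(\pi)$ generate $\mathcal P$ if and only if the anchor is non-zero on every fibre. In this case also*
$$\{\mathcal P^{0,2},\mathcal P^{0,l}\}=\mathcal P^{0,l+1}\qquad(l\ge0).\tag{2.1}$$

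*Proof.* Suppose that the anchor vanishes on $E_x$. The inclusion of the Lie algebra $E_x$ into $E$ is then a morphism, bijective on fibres. As in the previous proof, restriction is a surjective homomorphism $\mathcal P(E)\to\mathcal P(E_x)$. It sends both subalgebras into the span of the constants and of the forms of positive weight. This span is a subalgebra which does not contain $E_x^*$, so the condition is necessary.

Assume now that the anchor vanishes nowhere. We can choose the charts so that $e^1=dc$ for a function $c$ on $M$. Let $\mathfrak s$ be the generated subalgebra and put $\mathfrak s'=\{\mathfrak s,\mathfrak s\}$. We prove by induction that $\mathcal P^k\subset\mathfrak s'$ for $k\ge1$. Below, $F\in\mathcal P^0$ and $\nu\in\mathcal P^k$ are supported over a chart.

Since $\mathsf H_{cF}=c\mathsf H_F+F\mathsf H_c$, we have
$$\{cF,\mu\}-\{F,c\mu\}=F\{c,\mu\}-\{F,c\}\mu+dF\wedge\langle dc,\mu\rangle+dc\wedge\langle dF,\mu\rangle .$$
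Take $\mu=\xi_1e^J$, where $J$ is a multi-index. Both $\mu$ and $c\mu$ belong to $\mathcal J^*\Phi_1(\pi)$, so
$$\Big(F+\xi_1\frac{\partial F}{\partial\xi_1}\Big)e^J-\xi_1e^1\wedge\langle dF,e^J\rangle\in\mathfrak s'.\tag{2.2}$$
For $e^J=e^1$ this says that $Fe^1\in\mathfrak s'$. The operator $1+\xi_1\partial/\partial\xi_1$ is invertible on polynomials, so (2.2) now gives $Fe^i\in\mathfrak s'$ for all $i$. For fixed $i$, the bracket $\{\frac12\xi_i^2,Fe^i\}$ equals $F\,d\xi_i$ plus a combination of the $e^j$. Thus $\mathcal P^1\subset\mathfrak s'$.

Suppose that $\mathcal P^1,\dots,\mathcal P^k\subset\mathfrak s'$. Each element of $\mathcal P^k$ is a sum of brackets $\{\mu,\mu'\}$ with $\mu,\mu'\in\mathfrak s$ and $\deg\mu<k$. Then $d\mu\in\mathfrak s$, and (1.3) gives $d\mathcal P^k\subset\mathfrak s'$. By (1.2),
$$B(\sigma,\nu):=\langle d\sigma,d\nu\rangle\in\mathfrak s'\qquad\text{for }\sigma\in\mathcal P^1 .$$
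For $u\in\mathcal P^0$, the Leibniz rule gives
$$\begin{aligned}B(u^2\sigma,\nu)-2B(u\sigma,u\nu)+B(\sigma,u^2\nu)&=-2\langle du\wedge\sigma,du\wedge\nu\rangle\\&=-2\,du\wedge\big(\langle du,\sigma\rangle\nu+\sigma\wedge\langle du,\nu\rangle\big).\end{aligned}$$
If $\langle du,\sigma\rangle=1$, then $q\colon\nu\mapsto\sigma\wedge\langle du,\nu\rangle$ is idempotent, so $1+q$ is invertible. Hence $du\wedge\nu\in\mathfrak s'$ for every $\nu$. The choices $(u,\sigma)=(\xi_i,e^i)$ and $(c,-d\xi_1)$ give all forms $d\xi_i\wedge\nu$ and $e^1\wedge\nu$. The remaining forms $Fe^J$ of degree $k+1$ are then obtained from (2.2). This completes the induction.

Finally,
$$\{F,cF'\}-\{cF,F'\}=\partial(FF')/\partial\xi_1 .$$
The products $FF'$ with $F\in\mathcal P^{0,2}$ and $F'\in\mathcal P^{0,l}$ span $\mathcal P^{0,l+2}$, and $\partial/\partial\xi_1$ is surjective on polynomials. This proves (2.1). ∎

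**Remark.** For $E=TM$ it follows that the two images considered in [4] generate $\mathsf H(\mathcal P)$.

## 3. Two minimal algebras for the canonical Lie algebroid

From now on $E=TM$, where $M$ is connected and $n=\dim M\ge2$. We write
$$\Omega=\Omega(M),\qquad\mathfrak N=\Omega(M;TM),\qquad\mathfrak S=\bigoplus_{l\ge0}\mathfrak S^l=\bigoplus_{l\ge0}\Gamma(S^lTM),$$
and $Z^k$ for the closed $k$-forms. In coordinates $(x^a,p_a)$ on $T^*M$ we have $\omega=dp_a\wedge dx^a$. We abbreviate $\partial_{x^a}$ to $\partial_a$.

For $K=K^a\otimes\partial_a$, $S=\frac12S^{ab}p_ap_b\in\mathfrak S^2$ and $\psi\in\Omega^k$, put
$$\operatorname{tr}K=i_{\partial_a}K^a,\qquad S\cdot\psi=S^{ab}\,i_{\partial_a}d\psi\otimes\partial_b\in\mathfrak N^k .$$
Then
$$\operatorname{tr}(S\cdot\psi)=0,\qquad i_{S\cdot\psi}\,dg=i_{[S,g]}\,d\psi\quad(g\in C^\infty(M)).\tag{3.1}$$

The following definition keeps the bigrading of $\Omega(M;STM)$ but does not prescribe the underlying space. An *amalgam* is a real graded Lie algebra $\mathfrak h=\bigoplus_{k,l\ge0}\mathfrak h^{k,l}$, with signs determined by the degree $k$, such that
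$$[\mathfrak h^{k,l},\mathfrak h^{k',l'}]\subset\mathfrak h^{k+k',\,l+l'-1},\qquad\mathfrak h^{0,l}=\mathfrak S^l,\qquad\mathfrak h^{k,1}=\mathfrak N^k,$$
and such that the bracket restricts to the symmetric Schouten bracket on $\mathfrak S$ and to the Frölicher–Nijenhuis bracket on $\mathfrak N$. We call $l$ the weight and write $\mathfrak h_l=\bigoplus_k\mathfrak h^{k,l}$.

A *morphism* of amalgams is a bigraded homomorphism which is the identity on $\mathfrak S+\mathfrak N$. An amalgam is *minimal* if it is generated by $\mathfrak S+\mathfrak N$ and every non-zero bigraded ideal meets $\mathfrak S+\mathfrak N$ non-trivially. This is modelled on Kac's minimal graded Lie algebras [10].

Put
$$\mathcal R=\bigoplus_{k\ge1}\{\mu\in\mathcal P^k:\ d\mu\in\omega^2\wedge\mathcal P\},\qquad\mathfrak M=\mathcal P/\mathcal R .$$
(Forms modulo a power of $\omega$ appear in symplectic cohomology as the filtered forms of [14].)

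**Theorem 3.** *The space $\mathcal R$ is a bigraded ideal and $\mathfrak M$ is an amalgam. Moreover:*

*(a) $\mathfrak M^{k,0}=\Omega^k/Z^k$ for $k\ge1$, and the class $\bar\psi$ of $\psi\in\Omega$ satisfies*
$$[K,\bar\psi]=\overline{\mathcal L_K\psi},\qquad[S,\bar\psi]=S\cdot\psi\qquad(K\in\mathfrak N,\ S\in\mathfrak S^2);$$

*(b) an element of weight at least 2 which commutes with $C^\infty(M)$ is zero;*

*(c) $\mathfrak M$ is minimal, and it vanishes in degrees greater than $n$.*

*Proof.* For a $j$-form $\beta$ we have $i_{\mathsf R_\beta}\omega=(-1)^jj\beta$. Hence the derivations $\mathcal L_{\mathsf H_\mu}$ annihilate $\omega$, and (1.3) shows that $\mathcal R$ is an ideal.

Since $\omega^2$ has weight 2, in weights 0 and 1 this ideal consists of the closed forms of positive degree. A form of weight 1 is uniquely written as $\mathcal J^*K+d\mathcal J^*L$, and it is closed exactly when $K=0$. Thus $\mathfrak M$ is an amalgam by Theorem 1.

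(a) This follows from (1.2) and the equalities $\langle d\mathcal J^*K,d\psi\rangle=i_Kd\psi$ and $\langle dS,d\psi\rangle=\mathcal J^*(S\cdot\psi)$.

(b) In degree 0 the claim is clear. Let $\mu\in\mathcal P^{k,l}$, with $k\ge1$ and $l\ge2$, represent such an element. Take the Lefschetz decomposition $d\mu=\sum_j\omega^j\wedge\beta_j$. Here $\beta_j\in\mathcal P$ has weight $l-j$, is annihilated by $\Lambda=i_{\partial_a}i_{\partial_{p_a}}$, and is zero if $j+\deg\beta_j>n$. A form is divisible by $\omega^2$ exactly when its components with $j=0,1$ vanish.

Hamiltonian vector fields preserve this decomposition. So, for every $f\in C^\infty(M)$, both $\beta_0$ and $\beta_1$ are annihilated by
$$\mathcal L_{\mathsf H_f}=-\partial_af\,\mathcal L_{\partial_{p_a}}-\partial_a\partial_bf\;dx^b\wedge i_{\partial_{p_a}} .$$
Their coefficients are therefore independent of $p$, and they are annihilated by all operators
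$$N^{ab}=dx^a\wedge i_{\partial_{p_b}}+dx^b\wedge i_{\partial_{p_a}}.$$
On forms with $t$ factors $dx$ and $s$ factors $dp$, the anticommutation relations give
$$\sum_{a,b}dp_b\wedge i_{\partial_a}N^{ab}=s(n-t+1)-\omega\wedge\Lambda .$$
For $\beta_0$ and $\beta_1$ we have $s=l-j\ge1$ and $t\le n$. Hence both vanish and $\mu\in\mathcal R$.

(c) By Theorem 2, $\mathfrak S+\mathfrak N$ generates $\mathfrak M$. By (b), a non-zero bigraded ideal contains a non-zero homogeneous element of weight at most 1. If this element is not in $\mathfrak S+\mathfrak N$, it is $\bar\psi$ with $d\psi\ne0$. The ideal then contains $S\cdot\psi\ne0$ for a suitable $S$. Finally, every form of degree at least $n+2$ on $T^*M$ is divisible by $\omega^2$. ∎

The second example uses the Cartan prolongation of a graded module $V$ over a graded Lie algebra $\mathfrak a$. Put $\mathfrak t_0=V$ and $\mathfrak t_1=\mathfrak a$. For $l\ge2$, let $\mathfrak t_l$ be spanned by the homogeneous linear maps $u\colon V\to\mathfrak t_{l-1}$ for which $u(v)(w)$ is graded symmetric in $v,w$. There is a unique graded Lie bracket of weight $-1$ on $\mathfrak t(V,\mathfrak a)=\bigoplus\mathfrak t_l$ which extends that of $\mathfrak a\ltimes V$ and satisfies $[u,v]=u(v)$ for $v\in V$. The module need not be faithful [2, Section 4.6]. If $\mathfrak b=\bigoplus_{l\ge0}\mathfrak b_l$ has a bracket of weight $-1$, with $\mathfrak b_0=V$ and $\mathfrak b_1$ a subalgebra of $\mathfrak a$ acting as in $\mathfrak a$, then $u\mapsto[u,\cdot\,]|_V$ recursively defines a homomorphism $\mathfrak b\to\mathfrak t(V,\mathfrak a)$.

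Let $\mathfrak N$ act on $V=C^\infty(M)$ through its quotient $\mathfrak N^0$, the Lie algebra of vector fields. Then $\mathfrak S$ embeds into $\mathfrak t(V,\mathfrak N)$. Let $\mathfrak D$ be the subalgebra generated by $\mathfrak S$ and $\mathfrak N$. It is an amalgam with $\mathfrak D_0=C^\infty(M)$. It has property (b) of Theorem 3 by construction, and so it is minimal.

We call an amalgam *degenerate* if $[K,f]=0$ for all functions $f$ and all $K\in\mathfrak N$ of positive degree. Thus $\mathfrak D$ is degenerate and $\mathfrak M$ is not.

## 4. Equivariant bilinear maps

For a vector field $X$ and a function $y$, put $L_j=\mathcal L_{y^jX}$. On tensor fields,
$$L_1=yL_0+N,\qquad L_2=y^2L_0+2yN,$$
where $N$ is the pointwise derivation given by $N=dy\wedge i_X$ on forms and by $NW=-W(y)X$ on vector fields. Expanding, we obtain
$$Q:=L_1^2-\tfrac12(L_0L_2+L_2L_0)=N^2-X(y)N.\tag{4.1}$$
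Hence $Q=0$ on differential forms. For a vector field $W$ and a function $h$, we have in $\mathfrak S^2$
$$Q(hW^2)=4hX(y)W(y)\,XW+2hW(y)^2X^2.\tag{4.2}$$

When $X(y)=1$, the operator $Q$ is the Casimir element of $\mathfrak{sl}_2$. The use of such quadratic annihilators is familiar from the differentiators of Billig and Futorny [1]. Equivariant bilinear *differential* operators were classified by Grozman [8], but we need a statement for arbitrary maps.

**Theorem 4.** *Let $k\ge1$, and let $\zeta\colon\mathfrak S^2\times\Omega^k\to\Omega$ be an $\mathbb R$-bilinear map such that*
$$\mathcal L_X\zeta(S,\psi)=\zeta(\mathcal L_XS,\psi)+\zeta(S,\mathcal L_X\psi)$$
*for all vector fields $X$. If $\zeta(S,\psi)=0$ for all exact $\psi$, then $\zeta=0$.*

*Proof.* Put $\sigma=i_Xd\psi$, so that $L_j\psi=y^j\sigma$ modulo exact forms. Since $Q\psi=0$ and $Q\zeta(S,\psi)=0$, we get
$$\zeta(QS,\psi)=\zeta(L_0S,y^2\sigma)-2\zeta(L_1S,y\sigma)+\zeta(L_2S,\sigma).\tag{4.3}$$
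Every $S$ is a finite sum of terms $hv^2$, where $v$ is a non-zero constant vector field in a chart and $h$ is supported in that chart and in $\operatorname{supp}S$. We prove that $\zeta(S,\psi)=0$ in three steps.

(1) *Suppose that $d\psi=0$ near $\operatorname{supp}S$.* We may take $S=hv^2$. Choose $X$ supported where $d\psi=0$, with $X=v$ and $X(y)=1$ near $\operatorname{supp}h$. Then $\sigma=0$, and $QS=6S$ by (4.2). So (4.3) gives the claim. This settles the case $k\ge n$, and we assume $k<n$ below.

(2) *Suppose that $S$ is supported in a chart and $d\psi=dx^J$ near $\operatorname{supp}S$.* Again take $S=hv^2$. Since $|J|=k+1\ge2$, there is a non-zero linear combination $y$ of the $x^j$, $j\in J$, with $v(y)=0$. Contracting $dy\wedge dx^J=0$ with $v$ gives $dy\wedge i_vdx^J=0$. If $X=v$ near $\operatorname{supp}h$, the forms $y^j\sigma$ are therefore closed near $\operatorname{supp}h$. Apply (4.3) to $hW^2$, where $W$ is constant and $W(y)=1$. The right-hand side vanishes by (1), and the left-hand side is $2\zeta(S,\psi)$ by (4.2).

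(3) In general we may take $\psi=g\,dx^J$, with $|J|=k$ and $g$ supported in a chart. By (1) we may suppose that $S$ is supported in the same chart. Choose $a\notin J$, put $X=g\partial_a$, and let $\psi'=x^adx^J$ near the supports of $g$ and $S$. Then $\mathcal L_X\psi'=\psi$ modulo exact forms, and (2) gives
$$\zeta(S,\psi)=\mathcal L_X\zeta(S,\psi')-\zeta(\mathcal L_XS,\psi')=0.\qquad∎$$

## 5. Classification of minimal common generalizations

For a vector field $K$ and a function $f$, every amalgam has $[K,f]=\mathcal L_Kf=i_Kdf$. For general $K\in\mathfrak N$ we require only that $[K,f]$ be a linear function of the form $i_Kdf$:
$$\sum_j i_{K_j}df_j=0\quad\Longrightarrow\quad\sum_j[K_j,f_j]=0.\tag{5.1}$$
This holds in $\mathfrak M$, in $\mathfrak D$, and in the amalgam $\mathcal P/d\mathcal P$ through which the construction of [4] factors.

**Theorem 5.** *Let $M$ be connected, with $\dim M\ge2$. Let $\mathfrak h$ be an amalgam which is generated by $\mathfrak S+\mathfrak N$ and satisfies (5.1). If $\mathfrak h$ is degenerate, there is a unique morphism $\mathfrak h\to\mathfrak D$. Otherwise there is a unique morphism $\mathfrak h\to\mathfrak M$. In both cases the morphism is surjective.*

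*In particular, $\mathfrak M$ and $\mathfrak D$ are the only minimal amalgams satisfying (5.1).*

*Proof.* (1) *The action on forms.* A form $\psi$ supported in a chart equals $i_{\psi\otimes\partial_b}dx^b$, for any fixed $b$. So (5.1) defines a linear map $\epsilon\colon\Omega\to\mathfrak h_0$ with $\epsilon(i_Kdf)=[K,f]$. It is the identity on functions. We claim that
$$[K,\epsilon\psi]=\epsilon(\mathcal L_K\psi).\tag{5.2}$$
Denote the difference of the two sides by $\delta(K,\psi)$. The Jacobi identity for $K,L,f$ gives $\delta(K,i_Ldf)=\pm\delta(L,i_Kdf)$. Thus $\delta(K,i_Ldf)=0$ whenever $i_Kdf=0$.

Let $K=\sigma\otimes\partial_a$ be supported in a chart. If $\psi$ is supported in the same chart, take $b\ne a$, $L=\psi\otimes\partial_b$, and $f=x^b$ near both supports. If $\psi$ vanishes near $\operatorname{supp}K$, it is a finite sum of forms $i_Ldf$ with $f=0$ near $\operatorname{supp}K$. In both cases $\delta(K,\psi)=0$, and (5.2) follows by linearity.

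Consequently $I=\ker\epsilon$ is a graded subspace invariant under all $\mathcal L_K$. Let $I'$ be the largest $C^\infty(M)$-submodule of $\Omega$ contained in $I$. It is invariant under all $\mathcal L_X$, hence under the operators $df\wedge i_X=\mathcal L_{fX}-f\mathcal L_X$.

For $S\in\mathfrak S^2$ define elements of $\mathfrak N$ by
$$\phi(S,\psi)=[S,\epsilon\psi],\qquad D(S,\psi)=\phi(S,\psi)-S\cdot\psi .$$
Both maps are equivariant under vector fields, and $D=0$ for $\psi$ of degree 0. For a function $g$ we have $[\epsilon\psi,g]=0$, since this bracket has weight $-1$. Applying $\operatorname{ad}_S$ and using (3.1) and (5.2), we obtain
$$i_{D(S,\psi)}dg-d\,i_{[S,g]}\psi\in I.\tag{5.3}$$

(2) *All exact forms belong to $I$.* Let $C$ be a closed subset of $M$ contained in a chart. Take $S=\frac12p_1^2$, $\psi=dx^1$ and $g=x^1$ near $C$, and put $\gamma=i_{D(S,\psi)}dg$. By (5.3) for $g$ and for $g^2/2$, the space $I$ contains forms equal near $C$ to $\gamma$ and to $x^1\gamma-dx^1$. So, for $X$ supported in $C$,
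$$\mathcal L_{x^1X}\gamma-\mathcal L_X(x^1\gamma-dx^1)=dX^1-X^1\gamma+\gamma(X)\,dx^1\in I .$$
Let $h$ be any function supported in $C$. For fixed $j>1$, the choice $X=h\partial_j$ gives $h\gamma_jdx^1\in I$. Since $h$ is arbitrary, this form lies in $I'$, and hence so does $h\gamma_jdx^j$. The choice $X=h\partial_1$ now gives $dh\in I$.

Thus $I$ contains all exact 1-forms. It contains all exact forms because $d(i_Kdf)=\pm\mathcal L_Kdf$. From (5.3), (3.1) and Theorem 4 we conclude that
$$i_{D(S,\psi)}dg\in I,\qquad\operatorname{tr}\phi=\operatorname{tr}D=0.\tag{5.4}$$

(3) *For each $k\ge1$, one of the following holds:*

- *$k$ is regular: $I^k\subset Z^k$, and $D=0$ on $k$-forms;*
- *$k$ is singular: $k<n$, and $\phi=0$ on $k$-forms.*

We may suppose that $k\le n$. Let $O$ be the open set of points at which $d\sigma\ne0$ for some $\sigma\in I^k$, and let $\psi\in\Omega^k$.

Let $x\notin O$ and write $D=D(S,\psi)$. By (5.4), $d(i_Ddg)=0$ at $x$ for all $g$. Replacing $g$ by $g^2$, we get $dg\wedge i_Ddg=0$ at $x$, that is,
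$$dx^a\wedge D^b+dx^b\wedge D^a=0 .$$
Contraction with $\partial_a$ and summation over $a$ give $(n-k+1)D^b=dx^b\wedge\operatorname{tr}D=0$. So $D=0$ outside $O$.

Let $x\in O$. For $\sigma\in I^k$, all forms $i_Xd\sigma$ belong to $I$ by (2), and hence to $I'$. The values at $x$ of the $k$-forms in $I'$ thus form a non-zero subspace. It is invariant under all $dx^a\wedge i_{\partial_b}$, so it is the whole of $\bigwedge^kT_x^*M$. Hence $I$ contains all $k$-forms compactly supported in some coordinate neighbourhood $U$ of $x$. For $X$ compactly supported in $U$ it follows that
$$\phi(\mathcal L_XS,\psi)=\mathcal L_X\phi(S,\psi).\tag{5.5}$$

Let $S=hv^2$ be compactly supported in $U$, and let $x'\in U$. Take $X=v$ and $X(y)=1$ near $\operatorname{supp}h\cup\{x'\}$. Then $QS=6S$, so $Q\phi(S,\psi)=6\phi(S,\psi)$ by (5.5). On vector-valued forms at $x'$, the eigenvalues of $N$ lie in $\{0,\pm1\}$, so by (4.1) those of $Q$ lie in $\{0,2\}$. Therefore $\phi(S,\psi)=0$ on $U$ whenever $S$ is compactly supported in $U$.

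For arbitrary $S$, (5.5) now gives $\mathcal L_X\phi(S,\psi)=0$ on $U$. Taking $X(x)=0$, we see that the value of $\phi(S,\psi)$ at $x$ is invariant under $\mathfrak{gl}(T_xM)$. It is thus a multiple of the identity, and it vanishes by (5.4).

We have shown that $\phi(S,\psi)=0$ on $O$ and $\phi(S,\psi)=S\cdot\psi$ outside $O$. If $O$ is empty, $k$ is regular. Otherwise $k<n$, so at every point some $S\cdot\psi$ is non-zero. Each $\phi(S,\psi)$ is a smooth tensor field, so $O$ has no boundary points. Hence $O=M$ and $k$ is singular.

(4) *If 1 is singular, then $I$ contains all forms of positive degree.* In this case (5.4) and (3.1) give $i_{[S,g]}d\psi\in I$ for $\psi\in\Omega^1$. Take fixed $a\ne b$ and $S=\frac12hp_a^2$, $g=x^a$, $\psi=x^adx^b$. We get $h\,dx^b\in I$, so $\Omega^1\subset I$. Then $I$ also contains $\mathcal L_{\sigma\otimes\partial_a}(x^adx^b)$, which is $\sigma\wedge dx^b$ modulo exact forms. This proves the claim.

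(5) *If 1 is regular, then every $k$ is regular.* Suppose that $k\ge2$ is the least singular degree. Then $n\ge k+1\ge3$. There are commuting vector fields $X,Y$ on $M$ which are independent at some point: embed $\mathbb T^2\times\mathbb R^{n-2}$ in a chart, and multiply the two angular fields by a bump function on $\mathbb R^{n-2}$. Put $S=\frac12X^2$ and $S'=\frac12Y^2$, so that $[S,S']=0$.

Let $u=\epsilon\psi$ and $u'=\epsilon\psi'$, where $\psi\in\Omega^1$ and $\psi'\in\Omega^{k-1}$. Applying $\operatorname{ad}_u\operatorname{ad}_{u'}$ to $[S,S']=0$, we get
$$[[u,[u',S]],S']\pm[[u',S],[u,S']]+[[u,S],[u',S']]+[S,[u,[u',S']]]=0 .$$
The same identity holds in $\mathfrak M$, with $\bar\psi,\bar\psi'$ in place of $u,u'$. Since $1$ and $k-1$ are regular, the two middle terms are the same Frölicher–Nijenhuis brackets in both algebras. Since $k$ is singular, the two outer terms vanish in $\mathfrak h$. So the outer terms cancel in $\mathfrak M$. By Theorem 3(a), this means that
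$$i_Yd(i_Xd\psi\wedge i_Xd\psi')\otimes Y=\pm\, i_Xd(i_Yd\psi\wedge i_Yd\psi')\otimes X .$$
In local coordinates with $X=\partial_1$ and $Y=\partial_2$, both sides must vanish. But for $\psi=\frac12(x^1)^2dx^2$ and $\psi'=x^1dx^3\wedge\dots\wedge dx^{k+1}$, the left-hand side is
$$i_{\partial_2}(dx^1\wedge\dots\wedge dx^{k+1})\otimes\partial_2\ne0,$$
a contradiction.

(6) *The morphism.* In case (4), $\mathfrak h$ is degenerate, and we put $\mathfrak m=\mathfrak D$. In case (5), $\mathfrak h$ is not degenerate, since $I^1\subset Z^1\ne\Omega^1$, and we put $\mathfrak m=\mathfrak M$. Let $\epsilon'\colon\Omega\to\mathfrak m_0$ be the canonical projection. In both cases we have proved that
$$\ker\epsilon\subset\ker\epsilon',\qquad[S,\epsilon\psi]=[S,\epsilon'\psi]\quad(S\in\mathfrak S^2).\tag{5.6}$$
Define subspaces $\mathfrak f_l\subset\mathfrak h_l\oplus\mathfrak m_l$ by $\mathfrak f_0=\{(\epsilon\psi,\epsilon'\psi):\psi\in\Omega\}$, $\mathfrak f_1=\{(K,K):K\in\mathfrak N\}$, and
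$$\mathfrak f_l=\{w\text{ of weight }l:\ [w,\mathfrak f_0]\subset\mathfrak f_{l-1}\}\qquad(l\ge2).\tag{5.7}$$
Then $[\mathfrak f_l,\mathfrak f_m]\subset\mathfrak f_{l+m-1}$. For $lm=0$ and for $l=m=1$, this follows from (5.2) and the definitions. In the other cases it follows by induction on $l+m$ from
$$[[\mathfrak f_l,\mathfrak f_m],\mathfrak f_0]\subset[\mathfrak f_{l-1},\mathfrak f_m]+[\mathfrak f_l,\mathfrak f_{m-1}].$$
So $\mathfrak f=\bigoplus\mathfrak f_l$ is a subalgebra of $\mathfrak h\oplus\mathfrak m$. By (5.6) it contains $(S,S)$ for $S\in\mathfrak S^2$, hence for all $S\in\mathfrak S$ by (2.1). Therefore it projects onto both summands.

If $(0,w)\in\mathfrak f_l$, then $w=0$. For $l=0$ this is (5.6), and for $l=1$ it is clear. For $l\ge2$, induction gives $[w,\mathfrak m_0]=0$, and property (b) of Theorem 3 applies. Thus $\mathfrak f$ is the graph of a surjective morphism $\mathfrak h\to\mathfrak m$.

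This morphism is unique, because $\mathfrak S+\mathfrak N$ generates $\mathfrak h$. Its kernel meets $\mathfrak S+\mathfrak N$ trivially, so it is zero if $\mathfrak h$ is minimal. ∎

**Corollary.** *The bigraded space $\Omega(M;STM)$ carries no bracket, natural or not, which makes it an amalgam with $[K,f]=\mathcal L_Kf$.*

*Proof.* For the subalgebra generated by $\mathfrak S+\mathfrak N$, the map $\epsilon$ would be the identity of $\Omega$. This contradicts step (2). ∎

## 6. A family of further common generalizations

One might hope that Theorem 5 holds without (5.1). It does not.

**Theorem 6.** *For every $\lambda\in\mathbb R$ there is a minimal amalgam $\mathfrak M(\lambda)$ in which*
$$[S,[K,f]]=S\cdot(i_Kdf+\lambda f\,d\operatorname{tr}K)\qquad(S\in\mathfrak S^2,\ K\in\mathfrak N,\ f\in C^\infty(M)).\tag{6.1}$$
*These amalgams are pairwise non-isomorphic. For $\lambda\ne0$ there is no morphism from $\mathfrak M(\lambda)$ to $\mathfrak M$ or to $\mathfrak D$.*

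*Proof.* Put $\operatorname{div}K=d\operatorname{tr}K$. Up to sign, this is the familiar superdivergence of $\mathcal L_K$, and we recall why it is a cocycle. Let $K\in\mathfrak N^k$, and let $\beta$ be an $(n-k)$-form compactly supported in a chart. Contracting $K^a\wedge d\beta=0$ with $\partial_a$ and using Stokes' theorem, we get
$$\int\mathcal L_K\beta=-\int\operatorname{div}K\wedge\beta .$$
For $L\in\mathfrak N^l$ and $\beta$ of degree $n-k-l$, two applications of this formula give
$$\int\mathcal L_K\mathcal L_L\beta=(-1)^{kl}\int(\mathcal L_L\operatorname{div}K+\operatorname{div}L\wedge\operatorname{div}K)\wedge\beta .$$
Taking the graded commutator, we obtain
$$\operatorname{div}[K,L]=\mathcal L_K\operatorname{div}L-(-1)^{kl}\mathcal L_L\operatorname{div}K .$$
Hence $\psi\mapsto\mathcal L_K\psi+\lambda\operatorname{div}K\wedge\psi$ is an action of $\mathfrak N$ on $\Omega$. It preserves closed forms, so it descends to $V=\mathfrak M_0$. Let $\mathfrak t=\mathfrak t(V,\mathfrak N)$ be the prolongation for this action.

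Apply the construction (5.7) inside $\mathfrak M$, starting from the subalgebra $\mathfrak b_0\oplus\mathfrak b_1=V\oplus\ker\operatorname{div}$. The resulting subalgebra $\mathfrak b$ contains $\mathfrak S^2$ by (3.1), and hence contains $\mathfrak S$ by (2.1). The action of $\mathfrak b_1$ on $V$ does not depend on $\lambda$. So there is a homomorphism $\mathfrak b\to\mathfrak t$, which is injective by Theorem 3(b).

The subalgebra of $\mathfrak t$ generated by $\mathfrak S$ and $\mathfrak N$ is thus an amalgam satisfying (6.1). Every bigraded ideal which meets $\mathfrak S+\mathfrak N$ trivially lies in the components with $k\ne0$ and $l\ne1$. The sum of all such ideals therefore has the same property, and the quotient $\mathfrak M(\lambda)$ by this sum is minimal.

A morphism preserves the element $[S,[K,f]]\in\mathfrak N$. Take $S=\frac12p_2^2$, $K=x^1dx^1\otimes\partial_1$ and $f=x^2$ near a point. There this element equals $\lambda\,dx^1\otimes\partial_2$ in $\mathfrak M(\lambda)$, and it vanishes in $\mathfrak M$ and in $\mathfrak D$. This proves the remaining assertions. ∎

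## Conclusions

The common generalization and the embeddings of [7] exist for every Lie algebroid, and the two brackets generate all of $\mathcal P$ exactly when the anchor vanishes nowhere. On a connected manifold of dimension at least two, neither $\mathcal P$ nor $\mathcal P/d\mathcal P$ is the smallest solution of the problem of [4]. The quotient $\mathfrak M$ is minimal, and it is a subquotient of every non-degenerate amalgam satisfying (5.1).

Theorem 6 shows that uniqueness fails without (5.1). I do not know whether $\mathfrak D$ and the algebras $\mathfrak M(\lambda)$ exhaust all minimal amalgams. The classification for Lie algebroids other than $TM$ is also left open.

## Bibliography

[1] Y. Billig and V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. **720** (2016), 199–216.

[2] S. Bouarroudj, A. Krutov, D. Leites and I. Shchepochkina, *Non-degenerate invariant (super)symmetric bilinear forms on simple Lie (super)algebras*, arXiv:1806.05505.

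[3] T. Drummond, *Lie-Nijenhuis bialgebroids*, arXiv:2004.10900.

[4] M. Dubois-Violette and P. W. Michor, *A common generalization of the Frölicher-Nijenhuis bracket and the Schouten bracket for symmetric multivector fields*, Indag. Math. N. S. **6** (1995), 51–66.

[5] J. Grabowski, *Z-graded extensions of Poisson brackets*, Rev. Math. Phys. **9** (1997), 1–27.

[6] J. Grabowski, *Brackets*, arXiv:1301.0227.

[7] J. Grabowski and P. Urbański, *Tangent and cotangent lifts and graded Lie algebras associated with Lie algebroids*, Ann. Global Anal. Geom. **15** (1997), 447–486. Theorem numbers refer to arXiv:dg-ga/9710013.

[8] P. Grozman, *Invariant bilinear differential operators*, arXiv:math/0509562.

[9] P. J. Higgins and K. Mackenzie, *Algebraic constructions in the category of Lie algebroids*, J. Algebra **129** (1990), 194–230.

[10] V. G. Kac, *Simple irreducible graded Lie algebras of finite growth*, Math. USSR Izv. **2** (1968), 1271–1311.

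[11] M. de León, J. C. Marrero and E. Martínez, *Lagrangian submanifolds and dynamics on Lie algebroids*, J. Phys. A **38** (2005), R241–R308.

[12] K. C. H. Mackenzie, *Lie Groupoids and Lie Algebroids in Differential Geometry*, London Math. Soc. Lecture Note Ser. 124, Cambridge University Press, 1987.

[13] P. W. Michor, *A generalization of Hamiltonian mechanics*, J. Geom. Phys. **2** (1985), 67–82.

[14] C.-J. Tsai, L.-S. Tseng and S.-T. Yau, *Cohomology and Hodge theory on symplectic manifolds: III*, J. Differential Geom. **103** (2016), 83–143.
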